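\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{\textbf{A short existence proof for fixed energy periodic orbits
of the relativistic $N$-centre problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Boscaggin, Dambrosio and
Mu\~noz-Hern\'andez: for $\alpha>1$, the planar equation
$$
\frac{\rm d}{{\rm d}t}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)
=-\sum_{i=1}^N\frac{\kappa_i(x-\sigma_i)}{|x-\sigma_i|^{\alpha+2}}+\nabla W(x)
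$$
has a periodic solution in each non-trivial homotopy class, at each energy above
the rest energy. One elementary inequality confines minimizing sequences of the
Maupertuis functional to a compact set free of centres, and the direct method
concludes. The $C^1$ perturbation $W$ is only required to be non-negative.
\end{abstract}

\section{Introduction}\label{sec1}

A classical way of finding periodic orbits of given energy for a planar
mechanical system with singularities is to minimize the Maupertuis functional
over a homotopy class of loops (see, for instance, \cite{ACZ93,FT00}). The
difficulty is compactness: a minimizing sequence may escape to infinity, may
develop a collision, or may shrink as a whole to a singular point. Since the work
of Gordon \cite{Gor75}, collisions are excluded by a strong force condition,
which makes the integral of the potential diverge. This does not settle the third
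possibility, because in the Maupertuis functional that integral is multiplied by a
kinetic factor, which may tend to zero.

In this paper we are concerned with the relativistic equation
\begin{equation}\label{eq}
\frac{\rm d}{{\rm d}t}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)
=\nabla V(x),\qquad x\in\Omega\subset\R^n,
\end{equation}
where $m,c>0$, and with its solutions of energy $h+mc^2$, that is,
\begin{equation}\label{energy}
\frac{mc^2}{\sqrt{1-|\dot x(t)|^2/c^2}}-V(x(t))\equiv h+mc^2.
\end{equation}
Boscaggin, Dambrosio and Mu\~noz-Hern\'andez \cite{BDM23} found a Maupertuis
principle for this problem. They used it to show that, for a planar $N$-centre
potential with singularities of order $\alpha>1$ and for any $h>0$, every
non-trivial homotopy class contains a periodic solution
\cite[Theorem 3.1]{BDM23}. Their proof removes from the loop space a small ball
around each centre and excludes collisions by Gordon's argument. It then pushes a
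minimizing sequence away from the removed balls by dilations, which requires an
estimate on the gradient of the potential. Finally, it applies Ekeland's principle
and proves strong convergence of the resulting Palais--Smale sequence.

A more geometric treatment of strong singularities is due, in the non-relativistic
setting and for smoother potentials, to Bolotin and Kozlov \cite{BK17}. They
minimize the Jacobi length on a compact geodesically convex domain; this domain
has to be constructed, and its convexity near the centres again comes from a
gradient estimate. Recent work on \eqref{eq}--\eqref{energy} has turned to the
case $\alpha=1$: see \cite{BFP26} for one centre at negative $h$, and \cite{BC26}
for the symbolic dynamics of two centres.

Our purpose is to show that, for the theorem of \cite{BDM23}, the three losses of
compactness can be excluded at once, with no such constructions. If a
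non-contractible loop $u$ passes through a point at distance $\delta$ from the set
of centres, then its Maupertuis functional satisfies
\begin{equation}\label{intro-key}
\M(u)\geq a\left(\delta^2+4^{-\alpha}\delta^{2-2\alpha}\right),
\end{equation}
with $a>0$ independent of $u$ and of the point. Since $\alpha>1$, a bound on
$\M(u)$ bounds $\delta$ both from above and away from zero, and one can then
minimize as on a compact surface. The proof of \eqref{intro-key} starts from the
fact that $u$ must leave any disc containing no centre. This fact already appears
in \cite[Lemma 3.1]{BDM23}, where it serves to bound the loops at infinity. The
point here is to use it at every point of the loop, with the largest available
disc, and to estimate both factors of $\M$ on the same exit arc. The computation
is in the spirit of the standard lower bounds for the quasihyperbolic distance,
cf.\ \cite{GP76}.

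The plan is as follows. In Section \ref{sec2} we prove the Maupertuis principle in
the form that we need. Section \ref{sec3} contains inequality \eqref{intro-key}
and the proof of the existence result, Theorem \ref{thmain}. Apart from the
compact embedding of $H^1$ in $C^0$ and weak compactness in Hilbert spaces, no
external result is used. Section \ref{sec4}, which is not needed for the proof,
describes what happens to the minimization when $\alpha=1$.

\section{From the Maupertuis functional to relativistic motions}\label{sec2}

Let $\Omega\subset\R^n$ be open, and let $V\in C^1(\Omega)$ and $h\in\R$ satisfy
$V+h>0$ in $\Omega$. We set
\begin{equation}\label{defU}
\mu=m+\frac{V+h}{c^2},\qquad
U=c^2(\mu^2-m^2)=2m(V+h)+\frac{(V+h)^2}{c^2}.
\end{equation}
Thus $\mu>m$, $U>0$ and $\nabla U=2\mu\nabla V$. (In the notation of
\cite{BDM23}, $U=Z_h+2hm$.)

Let $H$ be the Hilbert space of $1$-periodic functions $u:\R\to\R^n$ which are
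locally of class $H^1$, and let $\Lambda$ be the open subset of those with values
in $\Omega$. The \emph{Maupertuis functional} is defined on $\Lambda$ by
$$
\M(u)=A(u)B(u),\qquad A(u)=\int_0^1|u'|^2\,ds,\qquad B(u)=\int_0^1U(u)\,ds.
$$
Differentiating under the integral sign, we see that $u$ is a critical point of
$\M$ when
\begin{equation}\label{crit}
2B(u)\int_0^1\langle u',v'\rangle\,ds
+A(u)\int_0^1\langle\nabla U(u),v\rangle\,ds=0,\qquad\forall\,v\in H.
\end{equation}
The following principle is due to \cite{BDM23}. We prove it by a single change of
time, as is also done in \cite[Theorem 3.1]{BFP26}.

\begin{proposition}\label{pr-maup}
Every non-constant critical point $u\in\Lambda$ of $\M$ becomes, after an
increasing change of time, a periodic solution of \eqref{eq} satisfying
\eqref{energy}.
\end{proposition}

\begin{proof}
Let $\omega=\sqrt{A(u)/B(u)}>0$. By \eqref{crit}, $u$ is a weak solution of the
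first of the equations
\begin{equation}\label{EL}
u''=\tfrac12\,\omega^2\nabla U(u)=\omega^2\mu(u)\nabla V(u),\qquad
|u'|^2=\omega^2U(u),
\end{equation}
and so $u\in C^2(\R)$. The second one follows, because $|u'|^2-\omega^2U(u)$ has
zero derivative and its mean value is $A(u)-\omega^2B(u)=0$.

Define $t(s)=\omega\int_0^s\mu(u)$ and $T=t(1)$. Then $t$ is an increasing $C^2$
diffeomorphism of $\R$ with $t(s+1)=t(s)+T$, so that $x(t(s))=u(s)$ defines a
$T$-periodic function $x$, with $\mu(x)\dot x=u'/\omega$. By \eqref{EL} and
\eqref{defU},
$$
1-\frac{|\dot x|^2}{c^2}=1-\frac{U(x)}{c^2\mu(x)^2}=\frac{m^2}{\mu(x)^2},
\qquad
\frac{\rm d}{{\rm d}t}\bigl(\mu(x)\dot x\bigr)=\frac{u''}{\omega^2\mu(u)}
=\nabla V(x).
$$
The first identity gives $|\dot x|<c$ and $m/\sqrt{1-|\dot x|^2/c^2}=\mu(x)$,
which is \eqref{energy}. The second identity is then \eqref{eq}.
\end{proof}

\begin{remark}
The converse, which we do not need, is the same computation read backwards. Given
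a non-constant $T$-periodic solution $x$ of \eqref{eq}--\eqref{energy}, put
$\omega=\int_0^T\mu(x)^{-1}$ and $s(t)=\omega^{-1}\int_0^t\mu(x)^{-1}$. Then
$u(s(t))=x(t)$ defines a loop satisfying \eqref{EL}; hence $A(u)=\omega^2B(u)$,
and \eqref{crit} holds.
\end{remark}

\section{Periodic solutions of fixed energy for the relativistic $N$-centre
problem}\label{sec3}

From now on $n=2$. Let $\Sigma=\{\sigma_1,\ldots,\sigma_N\}$ be a set of $N\geq1$
points of the plane, let $\Omega=\R^2\setminus\Sigma$, and let
\begin{equation}\label{pot}
V(x)=\sum_{i=1}^N\frac{\kappa_i}{\alpha|x-\sigma_i|^\alpha}+W(x),
\qquad \alpha,\kappa_i>0,\quad W\in C^1(\R^2),\quad W\geq0.
\end{equation}
With this choice \eqref{eq} reads
\begin{equation}\label{eqN}
\frac{\rm d}{{\rm d}t}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)
=-\sum_{i=1}^N\frac{\kappa_i(x-\sigma_i)}{|x-\sigma_i|^{\alpha+2}}+\nabla W(x).
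\end{equation}

\begin{theorem}\label{thmain}
Let $\alpha>1$ and $h>0$, and let $\gamma$ be a non-contractible loop in $\Omega$.
Then \eqref{eqN} has a collision-free periodic solution of energy $h+mc^2$ in the
homotopy class of $\gamma$.
\end{theorem}

This contains \cite[Theorem 3.1]{BDM23}, where it is also assumed that $W$ is
strictly positive and bounded and that $\nabla W\to0$ at infinity.

\begin{remark}
As in \cite{BDM23}, the solution is regarded as a loop on one of its periods, not
necessarily the minimal one, and loops carry no base point; thus homotopies are
free. If a base point is fixed, then joining it to the orbit along its track under
the homotopy gives exactly the element $[\gamma]$ of $\pi_1(\Omega)$.
\end{remark}

Let $d(x)=\operatorname{dist}(x,\Sigma)$. Since $h>0$ and $V>0$, Section
\ref{sec2} applies, and \eqref{defU} gives $U\geq(h^2+V^2)/c^2$. Keeping in
\eqref{pot} only the term of the nearest centre, we obtain
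\begin{equation}\label{lowU}
U(x)\geq a\left(1+d(x)^{-2\alpha}\right),\qquad\forall\,x\in\Omega,
\end{equation}
where $a=c^{-2}\min\{h,\kappa_1/\alpha,\ldots,\kappa_N/\alpha\}^2$. All the
compactness we need comes from the next lemma.

\begin{lemma}\label{key}
Let $u\in\Lambda$ be non-contractible in $\Omega$, let $s_0\in\R$, and put
$\delta=d(u(s_0))$. Then
$$
\M(u)\geq\varphi(\delta):=a\left(\delta^2+4^{-\alpha}\delta^{2-2\alpha}\right).
$$
\end{lemma}

\begin{proof}
The open disc of centre $u(s_0)$ and radius $\delta$ lies in $\Omega$, so it
cannot contain the whole loop. Let $s_1\in(s_0,s_0+1)$ be the first time at which
$|u(s_1)-u(s_0)|=\delta$. On $[s_0,s_1]$ we have $d(u)\leq2\delta$. Hence, by the
Cauchy--Schwarz inequality and by \eqref{lowU},
$$
A(u)\geq\int_{s_0}^{s_1}|u'|^2\geq\frac{\delta^2}{s_1-s_0},\qquad
B(u)\geq\int_{s_0}^{s_1}U(u)\geq(s_1-s_0)\,a\left(1+(2\delta)^{-2\alpha}\right).
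$$
The product of these two inequalities is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Let $\Lambda_\gamma$ be the set of loops in $\Lambda$ which are homotopic to
$\gamma$. A loop $v$ with $\|v-u\|_\infty<\min_s d(u(s))$ is joined to $u$ in
$\Omega$ by the linear homotopy. Therefore $\Lambda_\gamma$ is non-empty (it
contains polygonal approximations of $\gamma$), and it is both open and closed in
$\Lambda$ for the uniform topology.

Let $\{u_k\}\subset\Lambda_\gamma$ be a minimizing sequence for $\M$, with
$\M(u_k)\leq C$. By Lemma \ref{key}, every $u_k$ takes its values in
$$
K=\{x\in\Omega:\ \varphi(d(x))\leq C\}.
$$
Since $\alpha>1$, we have $\varphi(\delta)\to+\infty$ both as $\delta\to0^+$ and
as $\delta\to+\infty$, so $K$ is a compact subset of $\Omega$. Moreover
$A(u_k)\leq C/a$, because $B\geq a$. Thus $\{u_k\}$ is bounded in $H$, and a
subsequence converges, weakly in $H$ and uniformly, to a loop $u$ with values in
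$K$. Then $u\in\Lambda_\gamma$ and, along this subsequence, $B(u_k)\to B(u)$ and
$A(u)\leq\liminf A(u_k)$.

It follows that $u$ minimizes $\M$ on $\Lambda_\gamma$. This set is open in $H$,
so $u$ is a critical point of $\M$; it is non-constant, being non-contractible.
Proposition \ref{pr-maup} turns $u$ into the required solution, since an
increasing change of time does not affect the homotopy class.
\end{proof}

\begin{remark}
The derivatives of $V$ play no role in the compactness argument. For any positive
$U$, the proof of Lemma \ref{key} gives
$\M(u)\geq\delta^2\inf\{U(x):0<d(x)\leq2\delta\}$. Consequently, Theorem
\ref{thmain} holds, with the same proof, for every $V\in C^1(\Omega)$ and
$h\in\R$ such that
$$
\inf_\Omega\,(V+h)>0\qquad\text{and}\qquad
\lim_{x\to\sigma_i}|x-\sigma_i|\,V(x)=+\infty,\quad i=1,\ldots,N.
$$
Indeed, in this case $\inf_\Omega U>0$ and $d^2U\to+\infty$ as $d\to0$, so the
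above lower bound still diverges as $\delta\to0^+$ and as $\delta\to+\infty$.
\end{remark}

\section{Remarks on the role of the condition $\alpha>1$}\label{sec4}

When $\alpha=1$, Lemma \ref{key} is still valid, but $\varphi$ stays bounded near
$0$. We check that this reflects a real loss of compactness, and we identify the
classes in which it occurs. Let us call a non-contractible loop \emph{peripheral}
if it is homotopic in $\Omega$ to a small circle around one centre, covered $j$
times for some integer $j\neq0$. The next statement follows from standard
estimates for critical strong forces; compare \cite{Gor75,BK17}, the two-centre
results of \cite{BC26}, and \cite[Proposition 3.2]{BFP26}.

\begin{proposition}
Let $\alpha=1$ and $h>0$, and let $\gamma$ be non-contractible in $\Omega$. Then
$\M$ attains its infimum on $\Lambda_\gamma$ if and only if $\gamma$ is not
peripheral. In that case the conclusion of Theorem \ref{thmain} holds.
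\end{proposition}

\begin{proof}
For each $i$ we have $\sqrt{U(x)}>\kappa_i/(c|x-\sigma_i|)$. Hence, by the
Cauchy--Schwarz inequality, every $u\in\Lambda_\gamma$ satisfies
\begin{equation}\label{log}
\sqrt{\M(u)}\geq\int_0^1\sqrt{U(u)}\,|u'|\,ds
>\frac{\kappa_i}{c}\int_0^1\frac{|u'|}{|u-\sigma_i|}\,ds.
\end{equation}

Suppose that $\gamma$ is not peripheral, and fix $r>0$ smaller than all distances
between distinct centres. Then $u$ is not contained in the open disc of centre
$\sigma_i$ and radius $r$, so the last integral in \eqref{log} is at least
$\log(r/|u(s)-\sigma_i|)$ for every $s$. Thus a bound on $\M(u)$ keeps $d(u)$ away
from zero, while Lemma \ref{key} still bounds $d(u)$ from above. A minimizing
sequence therefore stays in a compact subset of $\Omega$, and we conclude as in
the proof of Theorem \ref{thmain}.

Suppose instead that $\gamma$ is homotopic to a small circle around $\sigma_i$,
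covered $j$ times. Then $u$ has winding number $j$ around $\sigma_i$, and
\eqref{log} gives $\sqrt{\M(u)}>2\pi|j|\kappa_i/c$. On the other hand,
$\sqrt{\M}$ tends to this value along the circles
$\sigma_i+\varepsilon(\cos2\pi js,\sin2\pi js)$ as $\varepsilon\to0^+$. So the
infimum is not attained.
\end{proof}

\end{document}
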